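\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Wheel subdivisions and average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine asymptotically the average degree that forces a subdivision of the wheel with $k$ spokes: it is $(1+o(1))k$. The best previous upper bound known to us is $2k-2$, which follows from a theorem of Turner on minimum degree. For wheel minors we obtain the sharp bound for every $k$.
\end{abstract}

\section{Introduction}

For $k\ge 3$, the {\it wheel} $W_k$ is obtained from a cycle of length $k$ by joining a new vertex, the {\it center}, to every vertex of the cycle. We write $TW_k$ for a subdivision of $W_k$. Farr \cite{Fa88} described the graphs with no $TW_4$ and those with no $TW_5$, and Robinson and Farr \cite{RF09} treated $TW_6$. Turner \cite{Tu05} proved that minimum degree $k$ forces $TW_k$, which is best possible because of $K_k$.

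We study the average degree that forces $TW_k$. This is an instance of the classical problem of finding the edge density that forces a subdivision of a given graph. Dirac \cite{Di60} solved that problem for $K_4=W_3$, and Mader \cite{Ma98} solved it for $K_5$. Haslegrave, Kim, and Liu \cite{HKL22} showed that average degree $(1+o(1))|V(H)|$ suffices when $H$ is a bipartite graph of bounded maximum degree satisfying a separability condition; see also \cite{KL24}. Their theorem does not reach wheels, since the center has degree $k$ and must be represented by a single vertex. For minors this difficulty disappears, and the asymptotic answer for wheels is contained in the work of Hendrey, Norin, and Wood \cite{HNW22}.

By Turner's theorem, average degree $2k-2$ forces $TW_k$, and we know of no better bound for general $k$. If the spokes are required to be single edges then this bound cannot be improved, as $K_{k-1,n}$ shows. For a lower bound, take many copies of $K_k$ that share one edge and are otherwise disjoint. Since $W_k$ is 3-connected and has $k+1$ vertices, this graph has no $W_k$-minor and hence no $TW_k$. If it has $n$ vertices then it has $(k+1)(n-2)/2+1$ edges, so its average degree tends to $k+1$. Our main result removes the factor of two between these bounds.

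\begin{theo}\label{main}
Let $k\ge 3$. Every graph of average degree at least $k+24k^{6/7}$ contains $TW_k$.
\end{theo}

Thus the threshold is $(1+o(1))k$. We do not determine its exact value, and our crude error term improves on $2k-2$ only for very large $k$. For minors, a short argument shows that the construction above is optimal. We have not found the following statement in the literature.

\begin{theo}\label{minor}
Let $k\ge 3$ and $n\ge 2$. Every graph with $n$ vertices and more than $(k+1)(n-2)/2+1$ edges has a $W_k$-minor.
\end{theo}

The plan of the proof has a parallel in the work of Xie, Xie, Yu, and Yuan \cite{XXYY19,XXYY20} on Haj\'os' conjecture. They examine a minimal side of a separation of small order. Either that side contains a wheel whose spokes extend by disjoint paths to the cut, which yields the forbidden subdivision, or the side is small and can be analyzed directly. We use a similar dichotomy with separations of order up to $k$. Their sides are planar and are eliminated by coloring. Ours are dense, and we eliminate them by rerouting the cycle of the wheel through them.

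In Section 2 we pass to a minimal dense subgraph, in which every separation of order at most $k$ has a small side. In Section 3 we show that the spokes at a vertex extend to a central cycle unless that vertex is enclosed in a small side. Small sides are handled in Section 4, and minors in Section 5.

All graphs are finite and simple. We write $|G|$, $e(G)$, and $\delta(G)$ for the number of vertices, the number of edges, and the minimum degree of $G$. For $X\subseteq V(G)$, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. A {\it separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs with union $G$, each having a vertex not in the other. Its {\it order} is $|G_1\cap G_2|$. An {\it $A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last vertex. It may consist of a single vertex.

Let $x\in V(G)$. A {\it spoke system} at $x$ is a pair $(C,\mathcal P)$, where $C$ is a cycle in $G-x$ and $\mathcal P$ is a set of disjoint $N(x)$--$V(C)$ paths in $G-x$, called {\it spokes}. A spoke {\it starts} at its first vertex and {\it ends} at its last vertex. If $|\mathcal P|\ge k$ then $G$ contains $TW_k$ with center $x$.

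\section{Small separations}

Throughout Sections 2, 3, and 4, we fix $k\ge 3$ and put
\[
s=\lceil 2k^{6/7}\rceil,\qquad m=k^2/s,\qquad h=\lfloor k^{4/7}\rfloor+1.
\]
We assume in these sections that $8s\le k$, so that $m\ge 8k$. Since $k^{4/7}<h\le 2k^{4/7}$ and $s\ge 2k^{6/7}$, we have
\begin{equation}\label{par}
2\le h\le s,\qquad 3mh\le s^2,\qquad h^2>2m.
\end{equation}

The next lemma adapts Mader's argument \cite{Ma72} for finding highly connected subgraphs. We let the error term grow with the number of vertices, so that one minimal choice controls separations of two different orders. Large highly connected subgraphs are also studied in \cite{Ca20}.

\begin{lem}\label{core}
Every graph $G$ of average degree at least $k+8s$ has a subgraph $H$ with the following properties.
\begin{itemize}
\item[$(i)$] $H$ has average degree greater than $k+2s$, and $\delta(H)>k/2+3s$.
\item[$(ii)$] $H$ is $(s+1)$-connected.
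\item[$(iii)$] If $(H_1,H_2)$ is a separation of $H$ of order at most $k$, then $|H_1|<m$ or $|H_2|<m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $d=k+8s$, so $d\le 2k$, and let $g(t)=\min\{s+st/k,\,k\}$. Call a graph $F$ {\it heavy} if
\[
|F|\ge k/2\quad\mbox{and}\quad e(F)>\frac d2\bigl(|F|-g(|F|)\bigr).
\]
Then $G$ is heavy. Let $H$ be a heavy subgraph of $G$ with $n:=|H|$ minimum.

As $n\ge k/2$, we have $g(n)/n\le 3s/k$. So the average degree of $H$ exceeds $d(1-3s/k)\ge k+2s$, and in particular $n>k+2s$. For $v\in V(H)$, the graph $H-v$ has at least $k/2$ vertices and is not heavy. Hence the degree of $v$ exceeds
\[
\frac d2\bigl(1-g(n)+g(n-1)\bigr)\ge \frac d2\Bigl(1-\frac sk\Bigr)\ge \frac k2+3s.
\]
This proves $(i)$.

Now let $(H_1,H_2)$ be a separation of $H$ of order $t$, and let $n_i=|H_i|$. Then $k/2<n_i<n$ by $(i)$, so neither $H_i$ is heavy. Adding the two resulting upper bounds on $e(H_i)$, and using $n_1+n_2=n+t$, we obtain
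\begin{equation}\label{split}
g(n_1)+g(n_2)<g(n)+t.
\end{equation}

If $g(n_i)=k$ for some $i$, then the left side of \eqref{split} is at least $k+s\ge g(n)+s$. Otherwise it equals $2s+s(n_1+n_2)/k\ge g(n)+s$. In both cases $t>s$, which gives $(ii)$.

Finally, if $n_1,n_2\ge m$ then $g(n_1)=g(n_2)=k$, and \eqref{split} gives $t>k$. This proves $(iii)$.
\end{proof}

\section{Extending spokes}

We first find a cycle that passes through the bulk of the graph. The lemma below is a variant of the theorem of Birmel\'e, Bondy, and Reed \cite{BBR07} on cycles meeting every element of a bramble. Such cycles were used for wheel minors in \cite{GHOR24}. We include the proof.

\begin{lem}\label{central}
Every 2-connected graph $F$ has a cycle $C$ such that each component of $F-V(C)$ has at most $|F|/2$ vertices.
\end{lem}

\begin{proof}
Choose $C$ so that the largest component of $F-V(C)$ is as small as possible. Suppose that this component has vertex set $Y$ with $|Y|>|F|/2$. Since $F$ is 2-connected, $|N(Y)|\ge 2$. Take an arc of $C$ that joins two vertices of $N(Y)$ and has no internal vertex in $N(Y)$. Replace it by a path with the same ends whose interior is a nonempty subset of $Y$.

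The new cycle $C'$ contains $N(Y)$ and a vertex of $Y$. So each component of $F-V(C')$ is either properly contained in $Y$ or disjoint from $Y$. In either case it has fewer than $|Y|$ vertices, a contradiction.
\end{proof}

We now try to extend the edges at a vertex to this cycle. If the attempt fails, then all neighbors that could not be used lie in a small side.

\begin{lem}\label{extend}
Let $H$ satisfy $(i)$--$(iii)$ of Lemma~\ref{core}, and let $x\in V(H)$. Then one of the following holds.
\begin{itemize}
\item[$(a)$] $H$ contains $TW_k$ with center $x$.
\item[$(b)$] There exist a set $X\subseteq V(H-x)$ with $|X\cup N(X)|\le 3m$, and a spoke system at $x$ in which every vertex of $N(x)\setminus X$ starts a spoke.
\end{itemize}
\end{lem}

\begin{proof}
Let $n=|H|$. The graph $H-x$ is 2-connected, so it has a cycle $C$ as in Lemma~\ref{central}. If $n\le 3m$ then $(b)$ holds with $X=V(H-x)$ and no spokes. So assume $n>3m$.

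Let $\mathcal P$ be a largest set of disjoint $N(x)$--$V(C)$ paths in $H-x$. We may assume $|\mathcal P|<k$, as otherwise $(a)$ holds. By Menger's theorem, there is a set $Z$, consisting of one vertex from each path in $\mathcal P$, that meets every $N(x)$--$V(C)$ path in $H-x$. Let $S=Z\cup\{x\}$, so $|S|\le k$. Let $X$ be the union of the vertex sets of those components of $H-S$ that contain a neighbor of $x$. Then
\[
X\cap V(C)=\emptyset,\qquad N(X)\subseteq S,\qquad N(x)\setminus X\subseteq Z.
\]
Each vertex of $N(x)\setminus X$ therefore lies on a path in $\mathcal P$, and so starts that path. It remains to bound the size of $X\cup N(X)$.

\begin{itemize}
\item[(1)] Some component of $H-S$ has more than $n-m$ vertices.
\end{itemize}
Since $n-|S|\ge m$, we can choose a minimal union $U$ of vertex sets of components of $H-S$ with $|U|\ge m$. If $U\cup S=V(H)$ then $n-|U|\le k<m$. Otherwise $U\cup S$ and $V(H)\setminus U$ are the vertex sets of a separation of order $|S|$, and $n-|U|<m$ by $(iii)$. So in both cases $|U|>n-m>2m$. If $U$ contained two or more components, it could be split into two smaller unions, one of which would have at least $m$ vertices. This contradicts the choice of $U$. $\Box$

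\medskip

The component in (1) has more than $n/2$ vertices, so it meets $C$ by the choice of $C$. Hence it is disjoint from $X\cup S$. Thus $|X\cup N(X)|<m$, and $(b)$ holds.
\end{proof}

\section{Small sides}

We need the following result from \cite{EG59}.

\begin{lem}[Erd\H{o}s and Gallai]\label{EG}
Let $u,v$ be distinct vertices of a 2-connected graph in which every other vertex has degree at least $r$. Then some path between $u$ and $v$ has at least $r$ edges.
\end{lem}

We now show that a small side supplies the missing spokes. A single neighbor of the center with many neighbors on the cycle can be inserted into it, as in Dirac's argument for long cycles \cite{Di52}. The neighbors that cannot be inserted lie in a dense graph off the cycle, and we reroute the cycle through that graph. Rerouting discards an arc, so we give a large weight to the spokes that start outside the small side.

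\begin{lem}\label{side}
Let $H$ satisfy $(i)$--$(iii)$ of Lemma~\ref{core}, and let $x$ be a vertex of degree at least $k+2s$ in $H$. Then $H$ contains $TW_k$ with center $x$.
\end{lem}

\begin{proof}
Suppose not. Then every spoke system at $x$ has fewer than $k$ spokes. Let $X$ be as in Lemma~\ref{extend}$(b)$. Give a spoke {\it weight} $1$ if it starts in $X$, and weight $k/s$ otherwise. Choose a spoke system $(C,\mathcal P)$ at $x$ of maximum total weight. This total weight is less than $k\cdot k/s=m$.

Let $W$ be the set of neighbors of $x$ that start no spoke of $\mathcal P$. Then $|W|>2s$. No vertex of $W$ lies on a spoke, because a spoke contains only one neighbor of $x$. No vertex of $W$ lies on $C$, because such a vertex could be added to $\mathcal P$ as a one-vertex spoke.

\begin{itemize}
\item[(1)] $|W\cap X|>s$.
\end{itemize}
Let $a=|N(x)\setminus X|$. The system in Lemma~\ref{extend}$(b)$ has weight at least $ak/s$. The system $(C,\mathcal P)$ has weight less than $(a-|W\setminus X|)k/s+k$. Hence $|W\setminus X|<s$, and (1) follows. $\Box$

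\begin{itemize}
\item[(2)] Each $w\in W$ has at most $k/2$ neighbors on $C$.
\end{itemize}
Let $u\in V(C)$ be adjacent to $w$, and suppose that no spoke ends at $u$. Then $u$ lies on no spoke. Also $u\notin N(x)$, since $W$ is disjoint from $C$. So the path $wu$ can be added to $\mathcal P$, a contradiction. Thus every neighbor of $w$ on $C$ is the end of a spoke.

There are fewer than $k$ such ends. If (2) fails, then $w$ is adjacent to two ends $u,u'$ that are joined by an arc of $C$ with no end in its interior. Replace this arc by $uwu'$. Every member of $\mathcal P$ is a spoke for the new cycle, and $w$ is an additional one-vertex spoke. This increases the weight, a contradiction. $\Box$

\begin{itemize}
\item[(3)] $H-x-V(C)$ has a 2-connected bipartite subgraph $D$ such that $\delta(D)>h$ and one color class of $D$ is contained in $W$.
\end{itemize}
By (1), choose $W_0\subseteq W\cap X$ with $|W_0|=s$. Let $B$ be the bipartite graph formed by the edges of $H$ between $W_0$ and $V(H)\setminus (W_0\cup V(C)\cup\{x\})$. By (2) and since $\delta(H)>k/2+3s$, each vertex of $W_0$ has degree at least $s$ in $B$. All vertices of $B$ lie in $X\cup N(X)$. So by \eqref{par},
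\[
e(B)\ge s^2\ge 3mh>h(|B|-1).
\]

Let $D$ be a subgraph of $B$ with $|D|\ge 2$ and $e(D)>h(|D|-1)$, chosen with $|D|$ minimum. Since $h\ge 2$, we have $|D|\ge 3$. Deleting a vertex of degree at most $h$ would preserve both conditions, so $\delta(D)>h$. If $(D_1,D_2)$ were a separation of $D$ of order at most one, then $|D_i|\ge 2$ for $i=1,2$, and minimality would give
\[
e(D)\le h(|D_1|-1)+h(|D_2|-1)\le h(|D|-1).
\]
So $D$ is 2-connected. $\Box$

\medskip

Let $t=\min\{h,|C|\}$. Then $2\le t\le s$ and $|D|>t$. As $H-x$ is $s$-connected, it contains $t$ disjoint $V(D)$--$V(C)$ paths. Their last vertices divide $C$ into $t$ arcs.

\begin{itemize}
\item[(4)] For one of these arcs, say $A$, the spokes ending in the interior of $A$ have total weight less than $h/2$.
\end{itemize}
If $t=|C|$ then the arcs have no internal vertices. Otherwise there are $h$ arcs with disjoint interiors. One of them then carries weight less than $m/h$, and $m/h<h/2$ by \eqref{par}. $\Box$

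\medskip

Let $R_1,R_2$ be the two $V(D)$--$V(C)$ paths whose last vertices are the ends of $A$. By (3) and Lemma~\ref{EG}, their first vertices are joined by a path $Q$ in $D$ with more than $h$ edges. Every second vertex of $Q$ is in $W$, so $|V(Q)\cap W|\ge h/2$. Let $C'$ be the cycle obtained from $C$ by replacing $A$ with $R_1\cup Q\cup R_2$.

Each spoke in $\mathcal P$ that does not end in the interior of $A$ meets $C'$. Cut it off at its first vertex on $C'$. The resulting paths are disjoint spokes for $C'$ with unchanged weights, and none of them meets $W$. Now add the vertices of $V(Q)\cap W$ as one-vertex spokes. By (4), we have lost weight less than $h/2$, and we have gained weight at least $h/2$. This contradicts the choice of $(C,\mathcal P)$.
\end{proof}

\section{Minors}

In this section $k\ge 3$ is arbitrary. When edges may be contracted, a minimal counterexample has dense neighborhoods. This is a standard device, used for instance in \cite{CRS11}, and here it produces the cycle almost immediately.

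Besides Lemma~\ref{EG}, we use two classical facts. The first is Dirac's theorem \cite{Di52} that a 2-connected graph $F$ has a cycle of length at least $\min\{|F|,2\delta(F)\}$. The second is the augmenting form of Menger's theorem \cite{Pe68}: if a graph has two disjoint $A$--$B$ paths, then for any $A$--$B$ path $P$ it has two disjoint $A$--$B$ paths whose first vertices include that of $P$ and whose last vertices include that of $P$.

\begin{proof}[Proof of Theorem~\ref{minor}]
Put $b(n)=(k+1)(n-2)/2+1$, and let $G$ be a counterexample with $n=|G|$ minimum. Since $\binom n2=(n+1)(n-2)/2+1$, we have $n>k$.

Deleting an isolated vertex or contracting an edge leaves at most $b(n-1)$ edges, and so removes more than $(k+1)/2$ edges. Hence $G$ has no isolated vertex, and the ends of every edge have at least $k/2$ common neighbors.

\begin{itemize}
\item[(1)] $G$ is 3-connected.
\end{itemize}
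Let $(G_1,G_2)$ be a separation of minimum order, and suppose that its order is at most two. Let $n_i=|G_i|$, so $2\le n_i<n$. If the order is at most one then
\[
e(G)\le b(n_1)+b(n_2)\le (k+1)(n-3)/2+2\le b(n),
\]
a contradiction. So $V(G_1\cap G_2)=\{u,v\}$ and $G$ is 2-connected. Each side contains a path between $u$ and $v$, so $G_1+uv$ and $G_2+uv$ are minors of $G$. Hence $e(G)\le b(n_1)+b(n_2)-1=b(n)$, again a contradiction. $\Box$

\medskip

Since $b(n)-(k-1)n/2=n-k>0$, some vertex $x$ has degree at least $k$. Let $F$ be the subgraph induced by $N(x)$. Then $|F|\ge k$ and $\delta(F)\ge k/2>1$. It suffices to find a cycle in $G-x$ containing $k$ vertices of $F$. If $F$ is 2-connected, Dirac's theorem gives one. So assume it is not.

\begin{itemize}
\item[(2)] There are distinct 2-connected blocks $B_1,B_2$ of $F$, and two disjoint $V(B_1)$--$V(B_2)$ paths in $G-x$, such that each vertex of $B_i$ that is not an end of these paths has degree at least $k/2$ in $B_i$.
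\end{itemize}
By (1), $G-x$ is 2-connected. If $F$ has no cut vertex, take two components of $F$ and apply Menger's theorem. Otherwise, let $B_1,B_2$ be two end blocks of one component of $F$, and let $z_i$ be the cut vertex of $F$ in $B_i$. Possibly $z_1=z_2$. These blocks are 2-connected since $\delta(F)>1$, and every vertex of $B_i-z_i$ has degree at least $k/2$ in $B_i$. In $F$ there is a $V(B_1)$--$V(B_2)$ path from $z_1$ to $z_2$. So the two disjoint paths can be chosen with $z_1$ among their first vertices and $z_2$ among their last vertices. $\Box$

\medskip

By Lemma~\ref{EG}, each $B_i$ contains a path with at least $k/2+1$ vertices joining the ends in $B_i$ of the two paths in (2). Since $B_1$ and $B_2$ share at most one vertex, the four paths form a cycle in $G-x$ containing at least $k+1$ neighbors of $x$. Thus $G$ has a $W_k$-minor, a contradiction.
\end{proof}

\section{Conclusion}

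We can now prove Theorem~\ref{main}. Let $G$ have average degree at least $k+24k^{6/7}$, and let $s=\lceil 2k^{6/7}\rceil$. Since $s\le 3k^{6/7}$, the average degree of $G$ is at least $k+8s$. If $8s>k$ then $G$ has a subgraph of minimum degree greater than $k$, and Turner's theorem gives $TW_k$. If $8s\le k$, take $H$ as in Lemma~\ref{core}. By part $(i)$ of that lemma, $H$ has a vertex of degree greater than $k+2s$. By Lemma~\ref{side}, this vertex is the center of a $TW_k$.

It is natural to expect that the bound in Theorem~\ref{minor} also holds for subdivisions, as it does for $k=3$ by Dirac's theorem \cite{Di60}. We have not proved this. The argument of Section 5 does not apply, because its center may arise from a contraction. The argument of Section 4 keeps the center intact, but it loses the spokes on an arc at each rerouting. An exact proof would have to allow for two quite different families: the cliques sharing an edge described in Section 1, and the graphs $K_{r,n}$ with $r=\lfloor (k+1)/2\rfloor$. The latter also contain no $TW_k$, and their average degree tends to $k+1$ when $k$ is odd.

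\end{document}
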